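# Absoluteness and indiscernibles for the cofinality model, without the stationary tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Magidor and Väänänen proved, from a proper class of Woodin cardinals, that the theory of the cofinality model $C^*$ is forcing absolute and independent of the cofinality used, and that the regular cardinals above $\aleph_1$ are weakly compact indiscernibles in $C^*$. We give an elementary proof, using one linear iteration of a countable model by normal measures and one Mathias-type forcing. It needs only a single normal measure concentrating on measurable cardinals.

## 1. Introduction

Let $\mu$ be an uncountable regular cardinal. The model $C^*_{<\mu}$ of [KMV] is built like $L$, using the extra quantifier "this linear order has cofinality $<\mu$ in $V$". The model $C^*$ is $C^*_{<\omega_1}$. Put
$$E_\mu=\{\alpha:\operatorname{cf}\alpha\ge\mu\},\qquad \mathcal C_\mu=(L[E_\mu],\in,E_\mu).$$

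The universe of $\mathcal C_\mu$ is $C^*_{<\mu}$. Indeed, every linear order in $L[E_\mu]$ has a cofinal well-ordered subset there, so the quantifier is definable in $\mathcal C_\mu$ and the construction can be carried out there. Conversely, the inner model $C^*_{<\mu}$ contains every $E_\mu\cap\alpha$.

Cofinality and regularity are meant in $V$ unless we say otherwise. Assertions about truth in $\mathcal C_\mu$ are schemes.

**Theorem.** *Assume*

$(*)$ *some normal measure concentrates on measurable cardinals.*

*Let $\mu$ be an uncountable regular cardinal.*

1. *The set of reals of $\mathcal C_\mu$, and the theory of $\mathcal C_\mu$ with these reals as parameters, do not depend on $\mu$ and are unchanged by set forcing.*
2. *The regular cardinals above $\mu$ are indiscernible in $\mathcal C_\mu$. In fact, if $\theta>\mu$ is regular and $x\in L_\theta[E_\mu]$, then $\varphi(x,\theta_1,\dots,\theta_n)$ has the same truth value in $\mathcal C_\mu$ for all regular $\theta_1<\dots<\theta_n$ with $\theta\le\theta_1$.*
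3. *Every regular cardinal above $\mu$ is weakly compact in $\mathcal C_\mu$, and $\mu$ is Mahlo there.*

**Previous results.** Kennedy, Magidor and Väänänen proved (1), and (2) and (3) for $\mu=\omega_1$, from a proper class of Woodin cardinals [KMV, Theorems 5.13–5.15 and 5.18, and their proofs]. Ya'ar [Y] extended the absoluteness of the theory to finitely many cofinality quantifiers, with the same hypothesis and method. I know of no other proof.

Those arguments are short deductions from deep theorems. They need Woodin's theorems on the well-foundedness and closure of stationary tower ultrapowers [L]. They also need the Foreman–Magidor variant of the tower [FM], together with an analysis of its effect on cofinalities (see [Y, §2]).

**What is new.** The proof below replaces both those deductions and the theorems behind them. It uses no towers, generic ultrapowers, extenders or fine structure. Its prerequisites are basic forcing, Shoenfield absoluteness, and textbook facts about normal measures and their iterated ultrapowers [J].

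The hypothesis is also much weaker. Below a single Woodin cardinal there is a $(\kappa+2)$-strong cardinal $\kappa$, and its derived normal measure witnesses $(*)$. So the Theorem contains the results of [KMV] just cited.

**Idea and credit.** We iterate a countable model until its regular cardinals that lie in $E_\mu$ form a generic set. The Prikry property then lets the countable model decide the theory of $\mathcal C_\mu$ in advance.

Welch [W] used this general strategy for $L[\mathrm{Card}]$; see also [HW, Fr]. Lemma 3 is a genericity criterion in the tradition of Mathias [Ma], Fuchs [Fu] and Ben-Neria [B]. We prove it by a rank argument of the kind used in [BD]. Lemma 5(b) is analogous to the extension of measures in [Mg]. Cofinality computations like Lemma 7 occur in the core model arguments of [KMV].

The simplification comes from forcing a single set of ordinals, without recording which measure each point belongs to. This makes both the criterion and the iteration rule very short.

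## 2. A countable iterable model

Suppose $\Delta\subseteq\kappa$, and $U_\lambda$ is a normal measure on $\lambda$ for each $\lambda\in\Delta\cup\{\kappa\}$. Call $X\subseteq\kappa$ **null** if $X\cap\lambda\notin U_\lambda$ for all $\lambda\in\Delta$. Call $(\kappa,\Delta,U)$ a **system** if $\Delta$ is null and no null set belongs to $U_\kappa$.

A **model** is a transitive set $M$ with a distinguished triple $(\kappa,\Delta,U)\in M$, such that $M$ satisfies $\mathrm{ZFC}^-$ and "$(\kappa,\Delta,U)$ is a system and $V_{\kappa+\omega}$ exists". Here $\mathrm{ZFC}^-$ omits Power Set but includes Collection and the well-ordering principle.

An *iteration* of $M$ takes, at each step, the ultrapower by a measure of the current system. It takes direct limits at limit stages. The model is *iterable* if all these iterates are well-founded.

**Lemma 1.** *Under $(*)$, every real belongs to a countable iterable model. Such a model remains iterable in every set-generic extension.*

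*Proof.* Let $j$ be the ultrapower embedding by a measure on $\kappa$ witnessing $(*)$. Let $\Delta$ be the set of measurables below $\kappa$. Each $\lambda\in\Delta$ carries a normal measure $U_\lambda$ concentrating on non-measurables, and this choice makes $\Delta$ null. Since $\kappa\in j(\Delta)$, we can put $U_\kappa=j(\langle U_\lambda:\lambda\in\Delta\rangle)_\kappa$. If $X$ is null, then $X=j(X)\cap\kappa\notin U_\kappa$ by elementarity. So we have a system.

Let $M$ be the transitive collapse of a countable elementary submodel of a large $H_\eta$, with $\eta$ regular, containing the system and the given real. Every iterate of countable length embeds into $H_\eta$. To continue an embedding $\sigma$ through an ultrapower by $W$, pick $\xi\in\bigcap\sigma[W]$ and send $[f]$ to $\sigma(f)(\xi)$. At limits, use the direct limit map.

An ill-founded iteration of any length reflects to a countable one by Löwenheim–Skolem. Hence $M$ is iterable. For the same reason, iterability of a countable model is $\Pi^1_2$ in a code for it, so Shoenfield absoluteness applies. ∎

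## 3. The forcing

Work in a model $M$. Only the sets called $A$, $G$ and $G_A$ may lie outside $M$.

Finite sets are null. The null sets form an ideal closed under unions of fewer than $\min\Delta$ sets, and under diagonal unions $\bigcup_\nu(X_\nu\setminus(\nu+1))$.

We also use *coherence*. If $X_\nu\subseteq\nu$ for almost all $\nu$ with respect to a normal measure, then there is $X$ with $X_\nu=X\cap\nu$ for almost all $\nu$. Namely, take the set represented by $\nu\mapsto X_\nu$ in the ultrapower.

A condition in $\mathbb P$ is a pair $(s,X)$ of disjoint subsets of $\kappa$, where the **stem** $s$ is finite and $X$ is null. Put $(t,Y)\le(s,X)$ if $t\supseteq s$ and $Y\supseteq X$. Write $p\wedge q$ for the coordinatewise union, and put
$$(s,X){\restriction}\alpha=(s\cap\alpha,X\cap\alpha),\qquad \mathbb P_\alpha=\{p{\restriction}\alpha:p\in\mathbb P\}.$$
Each $A\subseteq\kappa$ determines a filter
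$$G_A=\{(s,X)\in\mathbb P: s\subseteq A,\ X\cap A=\emptyset\}.$$
If $G$ is generic and $A$ is the union of its stems, then $G=G_A$, and by density $A$ meets every non-null set. Let $\dot A$ name this union.

Fix a limit ordinal $\delta\le\kappa$. A **position** is a pair $(\alpha,p)$, where $\alpha<\delta$ is zero or a successor and $p\in\mathbb P_\alpha$. We need one more closure property:

(N) *If $X_{\alpha,p}\subseteq[\alpha,\delta)$ is null for each position $(\alpha,p)$, then the union of these sets is null.*

To see this, suppose that $U_\lambda$-almost every $\nu$ lies in some $X_{\alpha,p}$, where $\lambda\in\Delta$. For limit $\nu$ we have $\alpha<\nu$, so normality makes $\alpha$ constant almost everywhere. Since $|\mathbb P_\alpha|<\lambda$, we can make $p$ constant too. Then $X_{\alpha,p}$ is not null.

For $\alpha\le\nu<\delta$, a **$\nu$-move** leads from $(\alpha,p)$ to any position
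$$(\nu+1,\ p\wedge(\{\nu\},X)),\qquad X\subseteq[\alpha,\nu)\text{ null}.$$
For $D\subseteq\mathbb P_\delta$, let $W(D)$ be the least set of positions closed under two rules:

- (W0) $(\alpha,p)\in W(D)$ if $p\wedge(\emptyset,X)\in D$ for some null $X\subseteq[\alpha,\delta)$.
- (W1) $(\alpha,p)\in W(D)$ if the set of $\nu$ for which some $\nu$-move leads from $(\alpha,p)$ into $W(D)$ is not null.

The *rank* of a member of $W(D)$ is the stage at which it enters this inductive definition. Rule (W0) gives rank $0$.

**Lemma 2.**

(a) *If $D$ is dense in $\mathbb P_\delta$, and $\alpha<\delta$ is zero or a successor, then $\{p:(\alpha,p)\in W(D)\}$ is dense in $\mathbb P_\alpha$.*

(b) $W(D_0\cup D_1)\subseteq W(D_0)\cup W(D_1)$.

(c) *For each $D$ there is a null set $Z_D$ with the following property. If $A$ meets every non-null set, $(\alpha,p)\in W(D)$, $p\in G_A$ and $A\cap Z_D\subseteq\alpha$, then $G_A$ meets $D$.*

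*Proof.* (a) For each position outside $W(D)$, the set of $\nu$ in (W1) is null. By (N), the union $Y$ of these sets is null.

Given $p\in\mathbb P_\alpha$, choose $q\in D$ below $p\wedge(\emptyset,Y\setminus\alpha)$. Let $\nu_1<\dots<\nu_n$ be the points of its stem that are $\ge\alpha$. Put $\alpha_0=\alpha$ and $\alpha_i=\nu_i+1$. By (W0), $(\alpha_n,q{\restriction}\alpha_n)\in W(D)$.

A $\nu_i$-move leads from $(\alpha_{i-1},q{\restriction}\alpha_{i-1})$ to $(\alpha_i,q{\restriction}\alpha_i)$, and $\nu_i\notin Y$. So if the second position is in $W(D)$, then so is the first. Hence $(\alpha,q{\restriction}\alpha)\in W(D)$, and $q{\restriction}\alpha\le p$.

(b) The right side is closed under both rules, because a union of two null sets is null.

(c) We assign a null set $Z_{\alpha,p}\subseteq[\alpha,\delta)$ to each position in $W(D)$. In rank $0$, take the set $X$ of (W0).

In positive rank, there are $\lambda\in\Delta$ and $Y\in U_\lambda$ such that for each $\nu\in Y$ some $\nu$-move lowers the rank. By coherence we can shrink $Y$ so that these moves lead to $p\wedge(\{\nu\},X\cap\nu)$, for a single $X\subseteq[\alpha,\lambda)$. Put $Z_{\alpha,p}=X\setminus Y$. This subset of $\lambda$ is null, because its bounded parts are null and it is not in $U_\lambda$.

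Let $Z_D$ be the union of all the $Z_{\alpha,p}$. It is null by (N). We prove the stated property by induction on rank.

In rank $0$, we have $p\wedge(\emptyset,X)\in G_A\cap D$. In positive rank, let $\nu=\min(A\cap Y)$. Then $A$ misses both $Y\cap\nu$ and $X\setminus Y$, so it misses $X\cap\nu$. Thus $p\wedge(\{\nu\},X\cap\nu)\in G_A$, and the induction hypothesis applies to this position of lower rank. ∎

**Lemma 3 (genericity).** *If $A\subseteq\kappa$ meets every non-null set and has finite intersection with every null set, then $G_A$ is generic over $M$.*

*Proof.* We show by induction on $\delta\le\kappa$ that $G_A\cap\mathbb P_\delta$ is $\mathbb P_\delta$-generic. The case $\delta=0$ is trivial. The poset $\mathbb P_{\delta+1}$ is the product of $\mathbb P_\delta$ with a three-element poset, in which $G_A$ selects an atom. This gives the successor step.

Let $\delta$ be a limit and let $D\subseteq\mathbb P_\delta$ be dense. Since $A\cap Z_D$ is a finite subset of $\delta$, it is contained in some successor $\alpha<\delta$. By Lemma 2(a) and the induction hypothesis, $(\alpha,p)\in W(D)$ for some $p\in G_A$. Apply Lemma 2(c). ∎

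The next two lemmas are first-order statements about $M$. In proving them we may assume that $M$ is countable, so that generic filters exist.

**Lemma 4 (Prikry property).** *Let $p\in\mathbb P$, let $\alpha<\kappa$ be zero or a successor, and let $\varphi$ be a sentence of the forcing language. Some $q\le p$ decides $\varphi$ and adds no point $\ge\alpha$ to the stem of $p$.*

*Proof.* The map $(t,Y)\mapsto(t\setminus s,Y\cup s)$ is an isomorphism from the cone below $p=(s,X)$ onto the cone below $(\emptyset,X\cup s)$. So we may assume $s=\emptyset$.

Take $\delta=\kappa$. Let $D_0$ and $D_1$ consist of the conditions forcing $\varphi$ and $\neg\varphi$ respectively. By Lemma 2(a,b), there are $r\le p{\restriction}\alpha$ and $i<2$ with $(\alpha,r)\in W(D_i)$. Put
$$q=p\wedge r\wedge(\emptyset,Z_{D_i}\setminus\alpha).$$
By Lemma 2(c), every generic filter containing $q$ meets $D_i$. ∎

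**Lemma 5.**

(a) *$\mathbb P$ adds no subset of an ordinal $\gamma<\min\Delta$.*

(b) *It is forced that for every $Y\subseteq\kappa$ there is $H\in U_\kappa$ such that $H\cap\dot A$ is contained in $Y$ or disjoint from $Y$.*

*Proof.* Fix a name $\dot Y$ and a condition $(s,X)$.

(a) For each $\xi<\gamma$, Lemma 4 with $\alpha=0$ gives $(s,X_\xi)\le(s,X)$ deciding $\xi\in\dot Y$. The condition $(s,\bigcup_\xi X_\xi)$ decides all these statements.

(b) For $U_\kappa$-almost all $\nu$, we have $s\subseteq\nu$ and $\nu\notin X$. For such $\nu$, Lemma 4 with $\alpha=\nu+1$ gives
$$q_\nu=(s_\nu\cup\{\nu\},X_\nu)\le(s\cup\{\nu\},X),\qquad s_\nu\subseteq\nu,$$
deciding $\nu\in\dot Y$. On some $H\in U_\kappa$, the decision is constant, $s_\nu$ has a constant value $t$, and $X_\nu\cap\nu=X'\cap\nu$ for a fixed $X'$.

The set $X'$ is null, since its bounded parts are null and $\Delta\subseteq\kappa$. So $X''=\bigcup_{\nu\in H}X_\nu$ is null, being the union of $X'$ and a diagonal union. The condition $(t,X'')\le(s,X)$ forces that $q_\nu\in G_{\dot A}$ for every $\nu\in H\cap\dot A$. Hence it forces the conclusion. ∎

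## 4. The iteration

Fix a countable iterable model $M=M_0$ and an uncountable regular $\mu$. Write $E=E_\mu$. We define an iteration with models $M_\beta$, systems $(\kappa_\beta,\Delta_\beta,U^\beta)$ and maps $j_{\gamma\beta}$.

> Call $\lambda\in\Delta_\beta$ **bad** if $\operatorname{cf}\lambda>\omega$ or some set in $U^\beta_\lambda$ is disjoint from $E$. Let $\nu_\beta$ be the least bad ordinal, or $\kappa_\beta$ if there is none. Put $M_{\beta+1}=\operatorname{Ult}(M_\beta,U^\beta_{\nu_\beta})$.

The critical points $\nu_\beta$ increase strictly. To see this, suppose that they increase below $\beta$, and let $\gamma<\beta$. The systems of $M_\gamma$ and $M_\beta$ agree below $\nu_\gamma$, so nothing there is bad. Since $\Delta_\gamma$ is null, $\nu_\gamma\notin\Delta_{\gamma+1}$, and hence $\nu_\gamma\notin\Delta_\beta$. Finally, $\kappa_\beta>\nu_\gamma$. So $\nu_\beta>\nu_\gamma$.

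We use three standard facts about iterations with increasing critical points. Each follows from the case of one ultrapower by induction on $\beta$.

- (I1) For $\gamma<\beta$, the models $M_\gamma$ and $M_\beta$ have the same subsets of $\nu_\gamma$. For $X\subseteq\kappa_\gamma$ in $M_\gamma$, we have $\nu_\gamma\in j_{\gamma\beta}(X)$ if and only if $X\cap\nu_\gamma\in U^\gamma_{\nu_\gamma}$.
- (I2) Every element of $M_\beta$ has the form $j_{0\beta}(f)(a)$, with $f\in M$ and $a$ a finite subset of $\{\nu_\gamma:\gamma<\beta\}$. In particular, $|M_\beta|\le|\beta|+\aleph_0$.
- (I3) If $\delta$ is regular in $M_\gamma$, and $j_{\gamma\xi}(\delta)\ne\nu_\xi$ for all $\xi\in[\gamma,\beta)$, then $j_{\gamma\beta}[\delta]$ is cofinal in $j_{\gamma\beta}(\delta)$.

By (I1) and the definition of a system, null sets avoid all later critical points:
$$X\text{ null in }M_\gamma,\quad\gamma\le\xi<\beta\quad\Longrightarrow\quad\nu_\xi\notin j_{\gamma\beta}(X).\tag{†}$$

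**Lemma 6.** *The cardinal $\mu$ is measurable in $M_\mu$. If $\theta>\mu$ is regular, then $\nu_\theta=\kappa_\theta=\theta$, so nothing is bad at stage $\theta$.*

*Proof.* Let $\theta\ge\mu$ be regular. By (I2), $\theta=\sup_{\beta<\theta}\nu_\beta\le\nu_\theta$, so $\theta\in M_\theta$. For all large $\beta<\theta$, write $\theta=j_{\beta\theta}(x_\beta)$. Then $x_\beta<\theta$ and $x_\beta$ is regular in $M_\beta$. By (I3), the set
$$C=\{\beta<\theta:x_\beta=\nu_\beta\}$$
is unbounded in $\theta$. In particular, $\theta$ is measurable in $M_\theta$.

Let $\beta<\theta$ be a limit point of $C$. Every ordinal below $x_\beta$ comes from an ordinal below $\nu_\gamma$ for some $\gamma\in C\cap\beta$, and that ordinal is not moved. So $x_\beta=\sup_{\gamma<\beta}\nu_\gamma\le\nu_\beta$. Since $j_{\beta\theta}$ moves $x_\beta$, we have $x_\beta=\nu_\beta$. Consequently $\operatorname{cf}\nu_\beta=\operatorname{cf}\beta$. Also, by (I1), each set in $U^\beta_{\nu_\beta}$ contains $\nu_\gamma$ for all large $\gamma\in C\cap\beta$.

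Now suppose $\theta>\mu$. Choose increasing limit points $\beta_n<\theta$ of $C$ of cofinality $\mu$, for $n<\omega$, and let $\beta=\sup_n\beta_n$. Then $\operatorname{cf}\nu_\beta=\omega$, and every set in $U^\beta_{\nu_\beta}$ contains some $\nu_{\beta_n}\in E$. So $\nu_\beta$ is not bad, which means that $x_\beta=\nu_\beta=\kappa_\beta$. Therefore $\kappa_\theta=\theta\le\nu_\theta\le\kappa_\theta$. ∎

Put $A=E\cap\{\nu_\gamma:\gamma\in\mathrm{Ord}\}$. From now on, $\theta$, $\theta'$ and $\theta_i$ denote regular cardinals above $\mu$.

**Lemma 7.** *$A\cap\theta$ is the set of $\delta\in E\cap\theta$ that are regular in $M_\theta$.*

*Proof.* Each $\nu_\gamma<\theta$ is regular in $M_\theta$ by (I1).

Conversely, let $\delta\in E\cap\theta$ be regular in $M_\theta$. Nothing is bad at stage $\theta$, so $\delta\notin\Delta_\theta\cup\{\kappa_\theta\}$. Write $\delta=j_{\beta\theta}(\bar\delta)$ with $\beta$ least. For $\xi\in[\beta,\theta)$, the ordinal $j_{\beta\xi}(\bar\delta)$ lies outside $\Delta_\xi\cup\{\kappa_\xi\}$, so it is not $\nu_\xi$. By (I3), $\operatorname{cf}\bar\delta=\operatorname{cf}\delta>\omega$.

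Since $M$ is countable, $\beta\ne0$. By minimality, $\beta$ is a successor $\gamma+1$ and $\bar\delta\ge\nu_\gamma$. Suppose $\bar\delta>\nu_\gamma$. By (I2), $\bar\delta$ is the union of the countably many sets
$$\bar\delta\cap\{j_{0\beta}(f)(a):a\in[\nu_\gamma+1]^{<\omega}\},\qquad f\in M.$$
Each is bounded, because $\bar\delta$ is regular in $M_\beta$. This contradicts $\operatorname{cf}\bar\delta>\omega$. So $\bar\delta=\nu_\gamma$, which is not moved after stage $\beta$. Hence $\delta=\nu_\gamma$. ∎

**Lemma 8.** *The filter $G_\theta=G_{A\cap\theta}$ is $j_{0\theta}(\mathbb P)$-generic over $M_\theta$.*

*Proof.* We apply Lemma 3 to $M_\theta$. Suppose $X\cap\lambda\in U^\theta_\lambda$, where $\lambda\in\Delta_\theta$. The members of $X\cap\lambda$ that are regular in $M_\theta$ also form a set in $U^\theta_\lambda$. That set meets $E$, since $\lambda$ is not bad. By Lemma 7, $X$ meets $A$.

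It remains to show, by induction on $\beta$, that
$$X\text{ null in }M_\beta\quad\Longrightarrow\quad X\cap E\cap\{\nu_\gamma:\gamma<\beta\}\text{ is finite.}$$
For $\beta=0$ this is trivial. For limit $\beta$, write $X=j_{\xi\beta}(\bar X)$ with $\xi<\beta$. The induction hypothesis for $\bar X$ handles $\gamma<\xi$, and (†) excludes $\gamma\ge\xi$.

Let $\beta=\xi+1$, and suppose that $S=X\cap E\cap\{\nu_\gamma:\gamma<\xi\}$ is infinite. The set $X'=X\cap\nu_\xi$ belongs to $M_\xi$, and $X'\cap\lambda\notin U^\xi_\lambda$ for all $\lambda\in\Delta_\xi\setminus\{\nu_\xi\}$. By the choice of $\nu_\xi$, one of three cases holds.

- $\nu_\xi=\kappa_\xi$. Put $X''=X'$.
- Some $H\in U^\xi_{\nu_\xi}$ misses $E$. Put $X''=X'\setminus H$.
- $\operatorname{cf}\nu_\xi>\omega$. Choose $\rho<\nu_\xi$ with $S\cap\rho$ infinite, and put $X''=X'\cap\rho$.

In each case $X''$ is null in $M_\xi$ and contains infinitely many points of $S$. This contradicts the induction hypothesis. ∎

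## 5. Proof of the Theorem

Take $M$ from Lemma 1 and iterate it as in §4. Write
$$N_\theta=M_\theta[G_\theta],\qquad\mathcal C=\mathcal C_\mu,\qquad\mathcal C|\theta=(L_\theta[E],\in,E\cap\theta).$$
In $M$, let $\dot E$ name $\{\alpha<\kappa:\operatorname{cf}^M(\alpha)\in\dot A\}$, and let $\dot{\mathcal C}$ name $(L_\kappa[\dot E],\in,\dot E)$. These names do not depend on $\mu$.

The ordinals $\alpha$ and $\operatorname{cf}^{M_\theta}(\alpha)$ have the same cofinality in $V$. So by Lemma 7, $G_\theta$ interprets $j_{0\theta}(\dot E)$ as $E\cap\theta$, and $j_{0\theta}(\dot{\mathcal C})$ as $\mathcal C|\theta$.

For $\theta<\theta'$, the map $j_{\theta\theta'}$ has critical point $\theta$, and by (†) it sends $G_\theta$ into $G_{\theta'}$. These maps therefore lift to commuting elementary embeddings
$$k_{\theta\theta'}:N_\theta\to N_{\theta'},\qquad k_{\theta\theta'}(\tau^{G_\theta})=j_{\theta\theta'}(\tau)^{G_{\theta'}}.$$
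The embedding $k_{\theta\theta'}$ sends $A\cap\theta$ to $A\cap\theta'$, and $\mathcal C|\theta$ to $\mathcal C|\theta'$. It fixes $L_\theta[E]$ pointwise, since it fixes the ordinals below $\theta$ and respects the canonical enumeration. Thus the structures $\mathcal C|\theta$ form an elementary chain, and
$$\mathcal C|\theta\prec\mathcal C.$$

No $\lambda\in\Delta_\theta$ is bad, so each has a member of $E$ below it. Hence $\min\Delta_\theta>\mu$. Every subset of $\mu$ in $\mathcal C$ lies in some $N_\theta$, so Lemma 5(a) and (I1) give
$$\mathcal P(\mu)\cap\mathcal C\subseteq M_\mu.\tag{‡}$$

**Proof of (1).** By (‡) and (I1), all reals of $\mathcal C$ belong to $M$. Fix a real $r\in M$ and a formula $\varphi$. By Lemma 4, some condition $(\emptyset,X)$ of $M$ decides the sentence
$$r\in\dot{\mathcal C}\ \text{ and }\ \dot{\mathcal C}\models\varphi(r).$$
By (†), $j_{0\theta}((\emptyset,X))\in G_\theta$. Since $\mathcal C|\theta\prec\mathcal C$ for arbitrarily large $\theta$, the decision is positive exactly when $r\in\mathcal C$ and $\mathcal C\models\varphi(r)$.

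That decision is made in $M$, without reference to $\mu$ or to the surrounding universe. By Lemma 1, the same $M$ can be used in every set-generic extension. This proves (1).

**Proof of (2).** In $N_\theta$, let $F_\theta$ be the family of subsets of $\theta$ that contain $H\cap A$ for some $H\in U^\theta_\theta$. Then $k_{\theta\theta'}(F_\theta)=F_{\theta'}$.

Since $\theta=\nu_\theta\in A$, (I1) gives $\theta\in k_{\theta\theta'}(H\cap A)$ for every such $H$. Together with Lemma 5(b), this shows that for $Y\subseteq\theta$ in $N_\theta$,
$$\theta\in k_{\theta\theta'}(Y)\iff Y\in F_\theta.$$

For $Y\subseteq\theta^n$ in $N_\theta$, put
$$Y'=\{t\in\theta^{n-1}:\{\nu:(t,\nu)\in Y\}\in F_\theta\}.$$
Let $\theta\le\theta_1<\dots<\theta_n<\theta'$. Apply the last equivalence at $\theta_n$, to the section of $k_{\theta\theta_n}(Y)$ over $(\theta_1,\dots,\theta_{n-1})$. Here $k_{\theta\theta}$ is the identity. We obtain
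$$(\theta_1,\dots,\theta_n)\in k_{\theta\theta'}(Y)\iff(\theta_1,\dots,\theta_{n-1})\in k_{\theta\theta_n}(Y').$$
By induction on $n$, the left side is independent of $\theta_1,\dots,\theta_n,\theta'$. Taking $Y=\{t\in\theta^n:\mathcal C|\theta\models\varphi(x,t)\}$ proves (2).

**Proof of (3).** By (2), any $\theta<\theta'$ satisfy the same formulas in $\mathcal C$ with ordinal parameters below $\theta$. For $\alpha<\theta$, we have $(2^{|\alpha|})^{\mathcal C}<\theta'$ for large $\theta'$, and hence $(2^{|\alpha|})^{\mathcal C}<\theta$. So $\theta$ is inaccessible in $\mathcal C$.

Suppose that $\mathcal C$ has a $\theta$-Aronszajn tree, and fix $\theta'>\theta$. Then $\mathcal C$ also has a $\theta'$-Aronszajn tree. Let $T$ and $T'$ be the least such trees, with underlying sets $\theta$ and $\theta'$, in the canonical well-order of $\mathcal C$.

Each level of $T$ is bounded in $\theta$. Its bound, its members and the tree order are all described by formulas with ordinal parameters below $\theta$, and these descriptions transfer to $T'$. So $T$ consists of the first $\theta$ levels of $T'$. The predecessors of a node on level $\theta$ of $T'$ then form a cofinal branch of $T$ in $\mathcal C$, a contradiction. Thus $\theta$ is weakly compact in $\mathcal C$.

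Finally, $\mu$ is Mahlo in $M_\mu$ by Lemma 6. By (‡), it is Mahlo in $\mathcal C$. ∎

## 6. A by-product: CH on a cone

For a real $x$, let $C^*(x)=L[E_{\omega_1},x]$. From three Woodin cardinals and a measurable above them, [KMV, Theorem 5.24] shows that $C^*(x)$ satisfies CH on a Turing cone. Our proof lowers the complexity bound in that argument from $\Sigma^1_4$ to $\Sigma^1_3$, which saves one Woodin cardinal. The remaining steps below follow [KMV].

**Corollary.** *If there are two Woodin cardinals with a measurable above them, then $C^*(x)\models\mathrm{CH}$ for a Turing cone of reals $x$.*

*Proof.* When $x\in M$, §5 applies verbatim with $L[E,x]$ in place of $L[E]$. So $C^*(x)\models\mathrm{CH}$ if and only if there is a countable iterable model containing $x$ in which a condition with empty stem forces $L_\kappa[\dot E,x]\models\mathrm{CH}$. The set of such $x$ is therefore $\Sigma^1_3$, and it is Turing invariant.

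The hypothesis implies $\Sigma^1_3$ determinacy [MS]. By Martin's cone theorem [Mr], this set or its complement contains a cone. It suffices to find a member of the set above any given $x$.

Over $C^*(x)$, add a Cohen subset of its $\omega_1$, which forces CH. Then code that subset by a real $y$, using almost disjoint forcing with a family from $C^*(x)$. The second forcing is c.c.c. and of size $\aleph_1$, so it preserves CH. The generics exist in $V$, because $\omega_1^V$ is inaccessible in $C^*(x)$ by the relativized part (3). The resulting model is $C^*(x)[y]=C^*(x\oplus y)$. ∎
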